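\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[equation]{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\ce}{ce}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Proj}{Proj}

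\begin{document}

\title{A Lefschetz Criterion for $q$-Ample Line Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The zero set of a section of a $q$-ample line bundle satisfies a Lefschetz hyperplane theorem. We prove a converse. A line bundle on a complex projective scheme is $q$-ample if and only if it is $q$-ample on its stable base locus and the sections of its multiples satisfy the Lefschetz theorem with constructible coefficients. The reason is that, on the complement of a divisor with $q$-ample normal bundle, coherent cohomology above degree $q$ is represented by a regular holonomic complex. It follows that in every projective variety the complement of a local complete intersection with ample normal bundle has a cohomological dimension which is determined by constructible sheaves. We also give a geometric criterion for a pseudoeffective line bundle on a smooth $n$-fold to be $(n-2)$-ample, and answer a question of Brown.
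\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a complex projective scheme and $q\geq 0$ an integer. A line bundle $L$ on $X$ is \emph{$q$-ample} if each coherent sheaf $\cF$ satisfies $H^i(X,\cF\otimes\cO(mL))=0$ for $i>q$ and $m\gg0$. By work of Demailly, Peternell and Schneider \cite{DPS} and of Totaro \cite{Tot}, this is a numerical condition and defines an open cone in $N^1(X)$. One would like to recognize the cone geometrically, as the theorems of Nakai and Kleiman do for $q=0$. On a variety of dimension $n$ this is also possible for $q=n-1$, where the condition is that $-L$ is not pseudoeffective. In between, the natural guess is to ask whether $-L$ is big on some subvariety of dimension $q+1$. Totaro showed that this test is already insufficient for $q=1$ on a toric $3$-fold.

Extending a result of K\"uronya \cite{Kur}, Brown \cite{Bro} proved that $q$-amplitude can be checked on the augmented base locus $\mathbf B_+(L)$. This gives information only for big bundles. Brown also observed that on Totaro's $3$-fold there is an obstruction of a different, topological kind: a disconnected effective divisor is never $(n-2)$-ample. He asked whether this is the only new obstruction for effective bundles when $q=n-2$, and suggested reading it as a Lefschetz theorem which might lead to criteria for all $q$.

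We show that the failure of the Lefschetz theorem is the only obstruction outside the stable base locus, for every $q$. All constructible sheaves will be algebraically constructible sheaves of complex vector spaces. Borrowing a term of Looijenga \cite{Loo}, define the \emph{cohomological excess} $\ce(U)$ of a complex scheme $U$ of finite type to be the least $q\geq0$ such that
\[
H^i(U,\cG)=0\quad\text{for all constructible $\cG$ and all } i>q+\dim\supp\cG .
\]
Equivalently, $H^i(U,K)=0$ for all perverse sheaves $K$ and all $i>q$. Artin's vanishing theorem says that affine schemes have excess $0$. If $U=X\setminus D$ with $X$ projective, then by Verdier duality $\ce(U)\leq q$ is a Lefschetz hyperplane theorem for $D$: for every perverse sheaf $K$ on $X$, the map $H^i(X,K)\to H^i(D,K)$ is bijective for $i<-q-1$ and injective for $i=-q-1$.

\begin{theorem}\label{main}
Let $L$ be a line bundle on a complex projective scheme $X$. Let $s_1,\dots,s_r$ be sections of positive multiples of $L$, let $B$ be their common zero set with its reduced structure, and put $U_j=\{s_j\neq0\}$. Then $L$ is $q$-ample if and only if $L|_B$ is $q$-ample and $\ce(U_j)\leq q$ for every $j$.
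\end{theorem}

In particular $B$ may be taken to be the stable base locus. Brown's theorem is the case where the $U_j$ are affine, and Sommese's description of semiample $q$-ample bundles \cite{Som} is the case $B=\emptyset$. Ottem proved that a $q$-ample divisor with smooth complement satisfies the Lefschetz theorem with constant coefficients \cite[Cor.~5.2]{Ott}. The main content of Theorem \ref{main} is the opposite implication, from topology to coherent vanishing.

Write $\cd(U)$ for the cohomological dimension of $U$ with respect to coherent sheaves. In general it is not bounded by $\ce(U)$: Serre's example of a Stein surface which is not affine \cite[VI.3]{Har70} has $\ce=0$ and $\cd=1$. We show in Theorem \ref{compare} that if $U$ is the complement of a divisor with $q$-ample normal bundle, then all the coherent cohomology groups of $U$ above degree $q$ can be computed from one constructible complex, which is defined topologically. This has the following consequence.

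\begin{corollary}\label{subvar}
Let $X$ be a complex projective variety, and let $Y\subset X$ be a nonempty local complete intersection of codimension $r\geq1$ with ample normal bundle. Then
\[
\cd(X\setminus Y)=\ce(X\setminus Y).
\]
Moreover $Y$ is an ample subscheme in the sense of \cite{Ott} if and only if $\ce(X\setminus Y)=r-1$.
\end{corollary}

The study of $\cd(X\setminus Y)$ in this situation goes back to Hartshorne \cite{Har68,Har70}. For $X=\PP^n$ a topological description is due to Ogus \cite{Ogu}, who allows arbitrary $Y$, and Ottem used it to characterize the smooth ample subvarieties of $\PP^n$. In projective space constant coefficients suffice. For a general smooth $X$, Speiser \cite{Spe} characterized the single inequality $\cd(X\setminus Y)\leq n-2$ by means of formal rational functions. Corollary \ref{subvar} applies to all ambient varieties and all degrees.

For $q=n-2$ we can dispense with sheaves and treat the whole pseudoeffective cone. Call a closed set $D\subset X$ \emph{universally connected} if $f^{-1}(D)$ is connected for every finite surjective map $f\colon X'\to X$ from an irreducible variety. A class in $N^1(X)$ is \emph{$(n-2)$-nef} if its negative is not big on any prime divisor.

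\begin{theorem}\label{criterion}
Let $L$ be a pseudoeffective line bundle on a smooth complex projective variety of dimension $n\geq2$. Then $L$ is $(n-2)$-ample if and only if
\begin{enumerate}
\item $L$ lies in the interior of the $(n-2)$-nef cone, and
\item every effective divisor numerically equivalent to a positive multiple of $L$ is universally connected.
\end{enumerate}
If $L$ has positive numerical dimension in the sense of Nakayama, then \textup{(1)} alone is sufficient.
\end{theorem}

On a $3$-fold this describes all pseudoeffective $1$-ample line bundles. The big ones were described in \cite{Bro}.

Section \ref{examples} shows that these criteria cannot be simplified in the obvious ways. Finite covers are needed in Theorem \ref{criterion}, so Brown's question has a negative answer as it was posed. For $q=n-3$, constant coefficients on all finite covers of all subvarieties are not enough. Our results do not give a criterion for line bundles outside the pseudoeffective cone, and we return to that problem in the last section.

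\section{The Comparison Theorem}

In this section $X$ is a projective variety of dimension $n$, embedded in $P=\PP^N$ with $N>n$. We fix an effective Cartier divisor $D$ on $X$ such that $\cO_D(D)$ is $q$-ample, and put $U=X\setminus D$ and $W=P\setminus D$. Let $\cI\subset\cO_P$ be the ideal of $X$. For a coherent sheaf $\cF$ on $P$ supported on $X$ as a set, we write $H^i(U,\cF)$ for $H^i(W,\cF)$.

We work with right modules over the sheaf $\cD$ of algebraic differential operators on $P$, for which our reference is \cite{HTT}. A holonomic complex is a bounded complex with holonomic cohomology. The analytic de Rham functor $\DR$ is normalized to take holonomic modules to perverse sheaves.

\begin{theorem}\label{compare}
There is a regular holonomic complex $\cM$ on $P$, supported on $X$ and with cohomology only in degrees $<-q$, together with natural isomorphisms of the following two kinds.
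\begin{enumerate}
\item For $\cF$ coherent on $P$ and supported on $X$, and for $i>q$,
\[
H^i(U,\cF)^*\cong\Hom_{D(\cO_P)}(\cF[i],\cM).
\]
\item For $K$ a constructible complex on $X$ in perverse degrees $<-q$,
\[
H^0(U,K)^*\cong\Hom(K,\DR\cM).
\]
\end{enumerate}
Consequently $\cd(U)\leq q$ if and only if $\ce(U)\leq q$.
\end{theorem}

Property (2) determines $\DR\cM$, and hence $\cM$, by Yoneda's lemma. So (1) is a formula for coherent cohomology in terms of topological data.

The existence of a complex satisfying (1) is formal. We prove that it is holonomic by a dimension count, and that it is regular by showing that it is unchanged when its exponential factors are doubled. The use of differential operators to study cohomological dimension is due to Ogus \cite{Ogu} and Lyubeznik \cite{Lyu}, and the dimension count is modeled on Hartshorne's bound for the transcendence degree of formal functions \cite{Har68}.

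We need three lemmas. The first is a quantitative form of \cite[Lemma 4.4]{Ott}.

\begin{lemma}\label{stabilize}
There is a constant $\lambda$ with the following property. Let $\cF$ be a coherent sheaf on $X$ with a resolution $\cdots\to E_1\to E_0\to\cF$ by finite sums of line bundles $\cO_X(-a)$. Suppose that $1\leq a\leq b$ for all summands of $E_0,\dots,E_n$. Then
\[
H^i(X,\cF(mD))\to H^i(U,\cF)
\]
is surjective for $i>q$ and $m\geq\lambda b$, and bijective for $i>q$ and $m\gg0$. In particular $D$ is $q$-ample if and only if $\cd(U)\leq q$.
\end{lemma}

\begin{proof}
By \cite[Thm.~7.1]{Tot}, a $q$-ample line bundle on a complex projective scheme is uniformly $q$-ample. For $\cO_D(D)$ this means that there is a $\lambda$ with $H^i(D,\cO_D(mD)(-a))=0$ whenever $i>q$, $a\geq1$ and $m\geq\lambda a$. The cone of the map $\cF(mD)\to\cF((m+1)D)$ is quasi-isomorphic to $E_\bullet|_D((m+1)D)$. Its $i$th hypercohomology has a finite filtration by subquotients of the groups
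\[
H^{i+l}\bigl(D,E_l|_D((m+1)D)\bigr),\qquad 0\leq l\leq n,
\]
and these vanish for $i>q$ and $m\geq\lambda b$. In this range the transition maps in
\[
H^i(U,\cF)=\varinjlim_m H^i(X,\cF(mD))
\]
are therefore surjective. The spaces have finite dimension, so the maps are eventually bijective. The last assertion follows because every coherent sheaf has such a resolution for some $b$.
\end{proof}

We will use the standard estimate
\begin{equation}\label{poly}
h^i\bigl(Z,\cF\otimes\cO(m_1L_1+\dots+m_eL_e)\bigr)\leq C\,(1+|m_1|+\dots+|m_e|)^{\dim Z}
\end{equation}
for a fixed coherent sheaf and fixed line bundles on a projective scheme $Z$. It is proved by induction on the dimension, as in \cite[Ex.~1.2.33]{Laz}.

\begin{lemma}\label{growth}
For $i>q$ we have $\dim H^i\bigl(U,(\cO_P/\cI^k)(-k)\bigr)=O(k^N)$.
\end{lemma}

\begin{proof}
Put $G_j=\cI^j/\cI^{j+1}$. It is enough to bound $h^i(U,G_j(-k))$ by a constant times $k^{N-1}$, uniformly for $0\leq j<k$.

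Choose $d\geq1$ such that $\cI(d)$ is generated by global sections, say $e$ of them. Then $\bigoplus_jG_j(dj)$ is a graded quotient of $\mathcal S=\cO_X[t_1,\dots,t_e]$. It has a graded resolution by finite sums of modules $\cO_X(-a)\otimes\mathcal S$ with $a\geq1$ and with shifted gradings. Take the part of degree $j$ and twist by $\cO(-dj-k)$. We obtain a resolution of $G_j(-k)$ as in Lemma \ref{stabilize} with $b=b_0+(d+1)k$, where $b_0$ does not depend on $j$ or $k$. Hence
\[
h^i(U,G_j(-k))\leq h^i\bigl(X,G_j(-k)(mD)\bigr),\qquad m=\lceil\lambda b\rceil=O(k).
\]

Let $\pi\colon Z=\Proj\bigoplus_j G_j\to X$ be the exceptional divisor of the blow-up of $P$ along $X$, so $\dim Z=N-1$. For all but finitely many $j\geq 0$ we have $R\pi_*\cO_Z(j)=G_j$, and then \eqref{poly} on $Z$ bounds the right side by $O(k^{N-1})$. For each of the remaining $j$ we apply \eqref{poly} on $X$.
\end{proof}

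The third lemma is a consequence of the irregular Riemann--Hilbert correspondence of D'Agnolo and Kashiwara \cite{DK}, together with Ito's description of its image \cite{Ito1,Ito2}.

\begin{lemma}\label{rescale}
Let $Z$ be a smooth projective variety. The derived category of holonomic complexes on $Z$ has a triangulated autoequivalence $\cN\mapsto\cN^\sharp$ with these properties.
\begin{enumerate}
\item There is a natural isomorphism $\DR(\cN^\sharp)\cong\DR(\cN)$.
\item The functor $\sharp$ preserves supports and the standard $t$-structure. It commutes with $Rj_*j^*$ for each open embedding $j$ into $Z$.
\item If $\cN^\sharp\cong\cN$, then $\cN$ is regular.
\end{enumerate}
\end{lemma}

\begin{proof}
We pass to left modules and recall what is needed. An enhanced ind-sheaf on $Z$ is a complex of ind-sheaves on the bordered space $Z^{\rm an}\times\R_\infty$, taken modulo complexes pulled back from $Z^{\rm an}$. Let $t$ be the coordinate on $\R$. A continuous real function $f$ on an open set of $Z^{\rm an}$ defines the object
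\[
\mathbb E^f=\text{``}\varinjlim_{a\to\infty}\text{''}\ \C_{\{t+f\geq a\}}.
\]
The enhanced solution functor $\Sol^E$ is fully faithful on holonomic complexes and commutes with inverse images. The usual solution complex is recovered from $\Sol^E$ by a sheafification functor, which is defined by restricting to $t=0$ \cite[\S\S9.4--9.6]{DK}. By \cite[Thm.~1.2]{Ito2}, the essential image of the algebraic holonomic complexes consists of the algebraic $\C$-constructible objects. The condition on each cohomology object is as follows. There is an algebraic stratification such that on each stratum, after blowing up the closure and taking local ramified covers, the object is locally constant away from a normal crossing divisor, and on small sectors along that divisor it is a sum $\bigoplus\mathbb E^{\operatorname{Re}\varphi_a}$. Here the $\varphi_a$ are meromorphic functions forming a good set, which is a condition on the pole orders of the $\varphi_a$ and of their differences.

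Direct image under $(z,t)\mapsto(z,2t)$ is a $t$-exact autoequivalence of the category of enhanced ind-sheaves. It commutes with inverse images, with restriction and extension by zero, and with sheafification. It sends $\mathbb E^f$ to $\mathbb E^{2f}$. Since a good set stays good when multiplied by $2$ or by $1/2$, this autoequivalence and its inverse preserve the image of $\Sol^E$. We let $\sharp$ be the induced autoequivalence on holonomic complexes. It preserves the solution complex, and by Verdier duality it preserves $\DR$. This proves (1).

On holonomic complexes $\DR$ preserves supports and is $t$-exact for the perverse $t$-structure. So the support of $\cN$, and the degrees in which it has cohomology, can be read off from $\DR\cN$. Moreover $\cN\to Rj_*j^*\cN$ is the universal map from $\cN$ to a complex which receives no nonzero map from any complex supported on the complement of the open set. Thus (2) follows from (1).

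A holonomic complex is regular if all its inverse images on smooth curves are regular \cite[Thm.~6.1.6]{HTT}. As $\sharp$ commutes with inverse images and is $t$-exact, it suffices to prove (3) for a single module $\cN$ on a smooth projective curve. On small sectors at a given point we have $\Sol^E\cN\cong\bigoplus\mathbb E^{\operatorname{Re}\varphi_a}$, where the $\varphi_a$ are the exponential factors of $\cN$, normalized to be purely polar Puiseux polynomials. This object determines the $\varphi_a$ \cite[\S3]{IT}. If $\cN^\sharp\cong\cN$, the finite set $\{\varphi_a\}$ is therefore stable under multiplication by $2$. Hence all $\varphi_a$ are zero, and $\cN$ is regular at the point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compare}]
\emph{Construction.} For a complex $\cN$ of quasi-coherent right $\cD$-modules let
\[
T(\cN)=H^0\bigl(W,\cN\otimes^L_{\cD}\cO_P\bigr)
\]
be its algebraic de Rham cohomology on $W$. This is computed by the \v Cech complex of the Spencer complex on a finite affine cover. So $T$ is a homological functor which commutes with direct sums. For a coherent sheaf $\cF$ we have $T(\cF\otimes\cD[i])=H^i(W,\cF)$.

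The derived category of quasi-coherent $\cD$-modules is compactly generated by the modules $\cO(k)\otimes\cD$. By the Brown representability theorem \cite[Thm.~3.1]{Nee} there is a complex $\cM'$ with $\Hom(\cN,\cM')=T(\cN)^*$ for all $\cN$. In particular
\begin{equation}\label{rep}
\Hom_{D(\cO_P)}(\cF[i],\cM')=H^i(W,\cF)^*.
\end{equation}
Taking $\cF=\cO(-k)$ for all $k$ shows that $\cM'$ has cohomology only in degrees $-N,\dots,0$. Let $R\Gamma_X$ denote the derived functor of the subsheaf of sections supported on $X$, and put
\[
\cM=\tau_{<-q}R\Gamma_X\cM'.
\]
Then
\begin{equation}\label{rep2}
\Hom(\cN,\cM)=T(\cN)^*
\end{equation}
for every bounded complex $\cN$ supported on $X$ with cohomology in degrees $<-q$. The case $\cN=\cF\otimes\cD[i]$ is (1).

\emph{Holonomicity.} Let $V=\mathbb A^N\subset P$ be a standard chart with coordinates $y_1,\dots,y_N$, and let $\mathfrak h$ be the ideal of the hyperplane at infinity. Fix $i>q$. We must show that the module $M=\Gamma(V,\cH^{-i}\cM)$ over the Weyl algebra is holonomic. Put
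\[
\cF_k=\mathfrak h^k/\mathfrak h^k\cI^k\cong(\cO_P/\cI^k)(-k),\qquad\text{so that}\qquad
\cF_k\otimes\cD=\mathfrak h^k\cD/\mathfrak h^k\cI^k\cD .
\]
The function $y_a$ has a simple pole at infinity, and $\partial_a=\partial/\partial y_a$ is a regular vector field on $P$. Hence, for $\theta$ equal to any of $1$, $y_a$, $\partial_a$, left multiplication by $\theta$ is a well defined map of right $\cD$-modules
\[
\theta\colon\cF_{k+1}\otimes\cD\to\cF_k\otimes\cD .
\]

Represent $\cM'$ by a bounded below complex $\mathcal J$ of injective quasi-coherent $\cD$-modules. Its terms are also injective as quasi-coherent $\cO_P$-modules, because $-\otimes\cD$ is exact. Evaluation on the section $1$ over $V$ gives
\[
\varinjlim_k\Hom_\cD(\cF_k\otimes\cD,\mathcal J)=\Gamma_{X\cap V}(V,\mathcal J),
\]
where the transition maps come from $\theta=1$. Under this identification, composing with $\theta$ corresponds to the right action of $\theta$. Taking cohomology and using \eqref{rep}, we find
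\[
M=\varinjlim_kH^i(U,\cF_k)^*.
\]
Let $M_k\subset M$ be the image of the $k$th term. The $M_k$ form an increasing exhaustive filtration, both $M_ky_a$ and $M_k\partial_a$ lie in $M_{k+1}$, and $\dim M_k=O(k^N)$ by Lemma \ref{growth}. By Bernstein's lemma \cite[Ch.~1, \S5]{Bjo}, a module over the $N$th Weyl algebra with such a filtration is finitely generated and holonomic. So $\cM$ is a holonomic complex.

\emph{Regularity.} Let $\mathcal C$ be the category of holonomic complexes supported on $X$ with cohomology in degrees $<-q$. It contains $\cM$, and by Lemma \ref{rescale} the functor $\sharp$ restricts to an autoequivalence of $\mathcal C$. Let $j\colon W\to P$ be the inclusion. For $\cN\in\mathcal C$ the complex $Rj_*j^*\cN$ is holonomic. Since $P$ is projective, GAGA gives
\begin{equation}\label{betti}
T(\cN)=H^0\bigl(P^{\rm an},\DR(Rj_*j^*\cN)\bigr).
\end{equation}
This does not require $\cN$ to be regular. By parts (1) and (2) of Lemma \ref{rescale}, it yields a natural isomorphism $T(\cN^\sharp)\cong T(\cN)$. Therefore
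\[
\Hom(\cN^\sharp,\cM^\sharp)\cong\Hom(\cN,\cM)\cong T(\cN)^*\cong T(\cN^\sharp)^*\cong\Hom(\cN^\sharp,\cM)
\]
naturally in $\cN\in\mathcal C$. By Yoneda's lemma $\cM^\sharp\cong\cM$, and so $\cM$ is regular by Lemma \ref{rescale}(3).

\emph{Conclusion.} Let $K$ be as in (2). By the regular Riemann--Hilbert correspondence \cite[Ch.~7]{HTT}, $K=\DR\cN$ for a regular $\cN\in\mathcal C$, and $\DR(Rj_*j^*\cN)=Rj_*j^*K$. Thus $T(\cN)=H^0(U,K)$ by \eqref{betti}. Since $\cM$ is regular too, $\Hom(\cN,\cM)=\Hom(K,\DR\cM)$. Now (2) follows from \eqref{rep2}.

If $\cM=0$, then $\cd(U)\leq q$ by (1) and $\ce(U)\leq q$ by (2). Suppose $\cM\neq0$. A nonzero coherent subsheaf $\cF$ of its lowest cohomology sheaf $\cH^{-i}\cM$ gives a nonzero map $\cF[i]\to\cM$ with $i>q$. Filtering $\cF$ by the powers of $\cI$, we get $\cd(U)>q$. The identity map of $K=\DR\cM$ shows that $H^0(U,K)\neq0$, so $\ce(U)>q$ as well.
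\end{proof}

The theorem also contains a finiteness statement. If $c=\ce(U)>q$, only finitely many simple perverse sheaves $K$ on $X$ have $H^c(U,K)\neq0$. Indeed by (2) they are the simple subobjects of the lowest perverse cohomology sheaf of $\DR\cM$, which has finite length.

\section{Stable Base Loci and Ample Subvarieties}

We now apply the comparison theorem one section at a time.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $r=1$. Replacing $L$ by a multiple, we may assume that $s_1$ is a section of $L$. A line bundle is $q$-ample if and only if it is so on each reduced irreducible component \cite[Prop.~2.3]{Ott}. The condition $\ce(U_1)\leq q$ can also be checked on components, since a constructible sheaf has a finite filtration whose quotients are each supported on one component. So we may assume that $X$ is a variety. If $s_1=0$ there is nothing to prove. Otherwise $s_1$ defines an effective Cartier divisor $D$ with support $B$. Both sides of the asserted equivalence imply that $\cO_D(D)$ is $q$-ample. Under that assumption, Lemma \ref{stabilize} and Theorem \ref{compare} give
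\[
L\text{ is $q$-ample}\iff\cd(U_1)\leq q\iff\ce(U_1)\leq q .
\]

Now let $r$ be arbitrary. If $L$ is $q$-ample, then so is $L|_B$, and the case $r=1$ gives $\ce(U_j)\leq q$ for each $j$. For the converse put $X_j=\{s_1=\dots=s_j=0\}$, so that $X_0=X$ and $X_r$ has support $B$. The set $X_{j-1}\setminus X_j$ is closed in $U_j$, so it has excess at most $q$. By the case $r=1$, if $L$ is $q$-ample on $X_j$ then it is $q$-ample on $X_{j-1}$. The theorem follows by descending induction on $j$.
\end{proof}

To recover Brown's theorem, choose a very ample $A$ and an $m$ such that $\mathbf B_+(L)$ is the base locus of $|mL-A|$. Take for the $s_j$ the products of a basis of $H^0(mL-A)$ with a basis of $H^0(A)$. Their common zero set is $\mathbf B_+(L)$, and each $U_j$ is affine.

Recall that Ottem calls a subscheme $Y\subset X$ of codimension $r$ \emph{ample} if the exceptional divisor on the blow-up of $Y$ is $(r-1)$-ample.

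\begin{proof}[Proof of Corollary \ref{subvar}]
Let $E$ be the exceptional divisor on the blow-up of $Y$. Its complement is $U=X\setminus Y$. As the normal bundle of $Y$ is ample, $\cO_E(E)$ is $(r-1)$-ample \cite[Cor.~4.3]{Ott}. It is then $q$-ample for every $q\geq r-1$, and Theorem \ref{compare} shows that
\[
\max(\cd(U),r-1)=\max(\ce(U),r-1).
\]
A general linear section of $X$ of dimension $r-1$ misses $Y$, so $U$ contains a projective variety $Z$ of dimension $r-1$. The groups $H^{r-1}(Z,\omega_Z)$ and $H^{2r-2}(Z,\C)$ are nonzero. Thus $\cd(U)$ and $\ce(U)$ are both at least $r-1$, and they are equal. The last assertion is Theorem \ref{main} applied to $E$.
\end{proof}

\section{A Geometric Criterion for $(n-2)$-ample Line Bundles}

In this section $X$ is smooth and projective of dimension $n\geq2$. We use Totaro's theorem that a line bundle on a projective variety of dimension $d$ is $(d-1)$-ample exactly when its dual is not pseudoeffective \cite[Thm.~9.1]{Tot}.

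We begin with effective divisors. The proof of sufficiency below combines known arguments about formal functions, due to Hartshorne \cite{Har68}, Speiser \cite{Spe} and Halic \cite{Hal}, with the following theorem of B\u adescu and Schneider \cite[Thm.~2.7]{BS}. If $D\subset X$ is nonempty and universally connected, then $\C(X)$ is algebraically closed in the field of formal rational functions on the completion $\hat X$ of $X$ along $D$.

\begin{proposition}\label{effective}
An effective divisor $D$ on $X$ is $(n-2)$-ample if and only if $D$ is universally connected and $-D$ is not pseudoeffective on any prime divisor.
\end{proposition}

\begin{proof}
Put $U=X\setminus D$. Suppose $D$ is $(n-2)$-ample. The condition on prime divisors follows from Totaro's theorem. Let $f\colon X'\to X$ be finite and surjective with $X'$ irreducible, and suppose $f^{-1}(D)$ is a disjoint union of two nonempty closed sets. Their complements $V_1,V_2$ cover $X'$. They are irreducible and noncompact, so $H^{2n}(V_a,\C)=0$. By Mayer--Vietoris, the group $H^{2n-1}(V_1\cap V_2,\C)=H^{2n-1}(U,f_*\C)$ surjects onto $H^{2n}(X',\C)\neq0$. Then $\ce(U)\geq n-1$, contrary to Theorem \ref{main}.

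Conversely, suppose that both conditions hold. Then $\cO_D(D)$ is $(n-2)$-ample, and $D$ meets every prime divisor. Let $A$ be very ample, and take $k$ large enough that $H^1(X,kA)=0$. Restrict $kA$ to the thickenings $mD$, apply Serre duality, and pass to the limit over $m$. This gives an exact sequence
\[
0\to H^0(X,kA)\to H^0(\hat X,kA)\to H^{n-1}(U,K_X-kA)^*\to0 .
\]
By Lemma \ref{stabilize} and \eqref{poly}, the last term has dimension $O(k^n)$. Hence so does the middle term.

Let $\sigma\in H^0(\hat X,kA)$ and $0\neq\sigma_0\in H^0(X,kA)$. If $\sigma/\sigma_0$ were transcendental over $\C(X)$, then $H^0(\hat X,lkA)$ would contain the direct sum of the spaces $\sigma^aH^0(X,(l-a)kA)$ for $0\leq a\leq l$, whose dimension grows like $l^{n+1}$. So $\sigma/\sigma_0$ is algebraic over $\C(X)$, and by the theorem of B\u adescu and Schneider it lies in $\C(X)$. Thus $\sigma$ is a rational section of $kA$. It is regular at the points of $D$, by faithful flatness of completion. As $D$ meets every prime divisor, $\sigma$ has no poles at all.

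We conclude that $H^{n-1}(U,K_X-kA)=0$ for $k\gg0$. Since $D\neq0$, the functor $H^n(U,-)$ vanishes on coherent sheaves, so $H^{n-1}(U,-)$ is right exact and vanishes too. By Lemma \ref{stabilize}, $D$ is $(n-2)$-ample.
\end{proof}

For bundles of positive numerical dimension we need a vanishing statement which holds for all members of a linear system at once. It is a variant of Ramanujam's lemma \cite{Ram}.

\begin{lemma}\label{ram}
Let $G$ be an effective divisor and $M$ a line bundle on $X$. Suppose that for every rational $t\in[0,1]$, the class $M-tG$ is not pseudoeffective on any component of $G$. Then $H^0(G,M|_G)=0$.
\end{lemma}

\begin{proof}
Suppose $\sigma$ is a nonzero section. Choose a maximal divisor $G'$ with $0\leq G'<G$ on which $\sigma$ vanishes. Then $\sigma$ is a section of $(M-G')|_{G-G'}$, and by maximality it has nonzero restriction to every prime component of $G-G'$. Let $t$ be the largest number with $tG\leq G'$. Then $t<1$, and some component $\Gamma$ of $G$ does not occur in the effective $\mathbb Q$-divisor $G'-tG$. This $\Gamma$ is a component of $G-G'$. Hence a positive multiple of
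\[
M-tG=(M-G')+(G'-tG)
\]
has a nonzero section on $\Gamma$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
The $(n-2)$-ample cone is open in $N^1(X)$ and is contained in the $(n-2)$-nef cone. So (1) is necessary, and (2) is necessary by Proposition \ref{effective}.

For sufficiency we use Nakayama's dichotomy \cite[V.1.11--V.1.12]{Nak}. If $L$ has numerical dimension zero, it is numerically equivalent to an effective $\R$-divisor. Otherwise there is an ample line bundle $A$ with $h^0(X,eL+A)\to\infty$ as $e\to\infty$.

In the first case, since the class of $L$ is rational, a positive multiple of $L$ is numerically equivalent to an effective integral divisor $D$. By (1), $-D$ is not pseudoeffective on any prime divisor. By (2) and Proposition \ref{effective}, $D$ and therefore $L$ are $(n-2)$-ample.

In the second case we use only (1). It provides an $\epsilon>0$ such that for all $\delta\leq\epsilon$, the class $\delta A-L$ is not pseudoeffective on any prime divisor. Fix $k\geq1$, choose an integer $m\geq(k+1)/\epsilon$, and put $M=(k+1)A-mL$. For $e\geq0$, $G\in|eL+A|$ and $t\in[0,1]$ we have
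\[
M-tG\equiv(k+1-t)A-(m+te)L .
\]
This is a positive multiple of $\delta A-L$ for some $\delta\leq\epsilon$. By Lemma \ref{ram}, $H^0(G,M|_G)=0$. So multiplication by every nonzero section of $eL+A$ is an injective map
\[
H^1\bigl(X,kA-(m+e)L\bigr)\to H^1(X,M).
\]
If the source contains a nonzero class $\xi$, then $s\mapsto s\xi$ embeds $H^0(X,eL+A)$ in $H^1(X,M)$. This is impossible for large $e$, because $M$ does not depend on $e$. Hence $H^1(X,kA-lL)=0$ for $l\gg0$. Also $H^0(X,kA-lL)=0$ for $l\geq k/\epsilon$, since a nonzero section would remain nonzero on some prime divisor. By Serre duality,
\[
H^i(X,K_X-kA+lL)=0\qquad\text{for $i>n-2$ and $l\gg0$.}
\]
Every coherent sheaf has a resolution by finite sums of the line bundles $K_X-kA$ with $k\geq1$, so $L$ is $(n-2)$-ample.
\end{proof}

\section{Two Examples}\label{examples}

Brown's question \cite[\S6]{Bro} concerns an effective $(n-2)$-nef line bundle $L$ on a smooth variety such that all effective divisors with class near $L$ are connected. He asks if $L$ is then $(n-2)$-ample. We obtain a counterexample by dividing a variant of Totaro's $3$-fold by an involution which exchanges the two pieces of the disconnected divisor.

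\begin{proposition}
There is a smooth projective $3$-fold $X$ with a smooth connected divisor $D$ such that $D$ lies in the interior of the $1$-nef cone, all effective divisors with class in an open cone around $D$ are connected, and $D$ is not $1$-ample.
\end{proposition}

\begin{proof}
Let $E$ be an elliptic curve with a point $\tau$ of order two. The involution $\iota(x,y)=(x+\tau,-y)$ acts freely on $S=E\times E$. Let $\Delta$ be the diagonal and put $\eta=\Delta-\iota\Delta$, so that $\eta^2=-8$. The projective bundle
\[
\pi\colon X'=\PP\bigl(\cO(\Delta)\oplus\cO(\iota\Delta)\bigr)\to S
\]
has disjoint sections $F_1,F_2$ with normal bundles $\eta$ and $-\eta$. The involution lifts to a free involution of $X'$ which exchanges them. Let $X$ be the quotient and $D$ the image of $F_1$. The preimage of $D$ is $F=F_1+F_2$, so $D$ is not $1$-ample by Proposition \ref{effective}.

Bigness is preserved by finite pullback. So for the first claim it suffices to show that every class $\xi$ near $F$ is $1$-nef on $X'$. On the abelian surface $F_a$ the class $\xi$ has negative square, so $-\xi$ is not big there. Any other surface $\Sigma\subset X'$ cuts out effective divisors $C_1,C_2$ on $F_1,F_2\cong S$. Restriction to $F_1\sqcup F_2$ is injective on $N^1(X')$, because $\eta\not\equiv0$. Fix an ample $H$ on $S$ and a norm on $N^1(X')$. Then there is a $c>0$, independent of $\Sigma$, with
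\[
F\cdot\pi^*H\cdot\Sigma=H\cdot(C_1+C_2)\geq c\,\|\Sigma\| .
\]
For $\xi$ near $F$ it follows that $\xi\cdot\pi^*H\cdot\Sigma>0$ for all such $\Sigma$. As $\pi^*H$ is nef, $-\xi$ is not big on $\Sigma$.

We finally show that an effective divisor on $X$ is connected whenever its pullback has positive degree on the fibers of $\pi$. If not, there are disjoint nonzero invariant effective divisors $G_1,G_2$ on $X'$ with
\[
G_j\equiv a_jF+\pi^*b_j,\qquad a_1>0,\quad a_2\geq0 .
\]
By invariance, $F_1$ and $F_2$ occur in $G_j$ with the same multiplicity. Remove them, restrict what is left to $F_1$ and to $F_2$, and add the results. This shows that $2b_j$ is an effective class. Now
\[
0=G_1\cdot G_2\cdot\pi^*H=2(a_1b_2+a_2b_1)\cdot H .
\]
So $b_2\equiv0$. Then $a_2>0$ because $G_2\neq0$, and hence $b_1\equiv0$. But then $G_1\cdot G_2\cdot F_1=a_1a_2\eta^2\neq0$, a contradiction.
\end{proof}

In view of Theorem \ref{criterion}, one might hope that in Theorem \ref{main} it is enough to test the sheaves $f_*\C$ for finite maps $f$. This fails for $q=n-3$. The construction imitates a classical one, in which a general complete intersection in an \'etale cover of $X$ is projected to $X$ (see \cite[Ch.~V]{Har70}). We use a smooth fibration in place of the cover.

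\begin{proposition}\label{monodromy}
There is a smooth surface $Y$ with ample normal bundle in a smooth projective $5$-fold $X$ such that $U=X\setminus Y$ has $\cd(U)=\ce(U)=3$, although $H^i(Z,\C)=0$ for $i>\dim Z+2$ for every variety $Z$ finite over $U$.
\end{proposition}

Thus the exceptional divisor over $Y$ has $2$-ample normal bundle and passes every test with constant coefficients, but it is not $2$-ample.

\begin{proof}
Let $C$ be a compact Shimura curve carrying a projective family of abelian surfaces with quaternionic multiplication. The monodromy group on $H_1$ of a fiber is Zariski dense in $\mathrm{SL}_2$, acting by two copies of the standard representation. Put $X=C\times\PP^4$, and let $p\colon\mathcal A\to X$ be the pulled back family. Let $\cH_l$ be the local system of $l$th homology groups of its fibers.

Let $Y$ be the intersection of five general hyperplane sections of the $7$-fold $\mathcal A$. The subschemes of length two in the fibers of $p$ form a family of dimension $9$, and containing one of them imposes $10$ conditions on the hyperplanes. So $p$ embeds $Y$ in $X$. The normal bundle of $Y$ in $X$ is a quotient of its normal bundle in $\mathcal A$, and is therefore ample.

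Let $K$ be a constructible complex on $X$ in perverse degrees $\leq0$. Then $p^!K$ is in perverse degrees $\leq-2$. As $\mathcal A\setminus Y$ is covered by five affine open sets, $H^i(\mathcal A\setminus Y,p^!K)=0$ for $i>2$. Hence the map
\[
H^i_Y(X,K)=H^i_Y(\mathcal A,p^!K)\to H^i(\mathcal A,p^!K)=\bigoplus_{l\geq0}H^{i+l}(X,K\otimes\cH_l)
\]
is surjective for $i\geq3$ and bijective for $i\geq4$. Here we have used Deligne's decomposition for a smooth projective map. The component with $l=0$ is the natural map $H^i_Y(X,K)\to H^i(X,K)$. The long exact sequence of local cohomology on $X$ now gives
\[
H^i(U,K)\cong\bigoplus_{l\geq1}H^{i+1+l}(X,K\otimes\cH_l)\qquad\text{for } i\geq3 .
\]
A complex in perverse degrees $\leq0$ on a $5$-fold has no cohomology above degree $5$. So $H^i(U,K)=0$ for $i>3$, and
\[
H^3(U,K)\cong H^5(X,K\otimes\cH_1).
\]
This group is nonzero for $K=\cH_1^\vee[5]$. Thus $\ce(U)=3$, and $\cd(U)=3$ by Corollary \ref{subvar}.

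A finite map $Z\to U$ from a variety of dimension $d$ extends to a finite map $f\colon\bar Z\to X$. For $K=f_*\C[d]$ the group above is $H^{5+d}(\bar Z,f^*\cH_1)$. It vanishes for reasons of dimension if $d<5$. If $d=5$ it is the space of coinvariants of a subgroup of finite index in the monodromy group, which is zero as well.
\end{proof}

\section{Further Questions}

When no multiple of $L$ has a section, Theorem \ref{main} is empty. There are still topological obstructions to $q$-amplitude in that case. Let $X$ be smooth of dimension $n$, and let $A$ and $B$ be effective divisors without common components whose union has simple normal crossings. For every $m\geq1$, the complex $\Omega^\bullet_X(\log(A+B))(mA-mB)$ computes the cohomology of the pair $(X\setminus A,B\setminus A)$; see \cite[\S2]{EV}. So if $A-B$ is $q$-ample, this pair has no complex cohomology above degree $n+q$.

\begin{question}
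Is every line bundle outside the closure of the $q$-ample cone detected by an obstruction of this kind, if one allows arbitrary rational sections of its multiples and constructible coefficients?
\end{question}

In the proof of Theorem \ref{compare} the normal bundle enters only through the bound of Lemma \ref{growth}. It is natural to ask whether finiteness alone would do.

\begin{question}
Let $U$ be a quasi-projective variety such that $H^i(U,\cF)$ has finite dimension for all coherent $\cF$ and all $i>q$. Does $\ce(U)\leq q$ imply $\cd(U)\leq q$?
\end{question}

Finally, the obstruction in Proposition \ref{effective} comes from a finite cover, and the one in Proposition \ref{monodromy} comes from a family of abelian surfaces. Our construction of $\cM$ does not produce any such family.

\begin{question}
Is the complex $\cM$ of Theorem \ref{compare} always of geometric origin?
\end{question}

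\end{document}
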